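\documentclass[12pt]{amsart}
\usepackage{amsmath, amscd, amssymb, amsthm, mathrsfs}
\usepackage[hmargin=1.2in, vmargin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homological moduli of quiver representations]{Smooth Projective
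  Varieties as Homological Moduli Spaces of Quiver Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every smooth projective variety $X$ is the fine moduli
  space of stable representations, with dimension vector
  $(1,\dotsc,1)$, of a bound quiver whose tautological line bundles
  define a fully faithful functor on derived categories.  This
  property characterizes smoothness.  In particular, the bounded
  derived category of $X$ is the perpendicular category of one complex
  of finite-dimensional modules over a finite-dimensional algebra.
  The only oriented cycles required are disjoint cycles of length two.
  Allowing arbitrary dimension vectors, we show that cycles can be
  avoided if and only if the diagonal of $X$ decomposes in $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

A universal family does more than classify objects.  Used as an
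integral kernel, it relates sheaves on the moduli space to the
category in which the objects live.  The relation is strongest when
the resulting functor is fully faithful, because every $\Ext$ group on
the moduli space can then be computed in that category.  The
Poincar\'e bundle has this property, as does Beilinson's collection of
line bundles when projective space is viewed as a moduli space of
quiver representations.  The aim of this paper is to determine which
projective varieties are quiver moduli spaces in this strong sense.

Let $A=\kk Q/R$ be the finite-dimensional algebra of a bound quiver.
Suppose that a projective variety $X$ is a fine moduli space of stable
$A$-modules, with universal family $\UU=\bigoplus_{i\in Q_0}\UU_i$.
We call this a \emph{quiver presentation} of $X$.  It is \emph{thin}
if every $\UU_i$ is a line bundle, and \emph{homological} if the
functor
\[
\Phi:=\mathbf{R}\Gamma(X,\UU\otimes-)\colon
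D^b(X)\longrightarrow D^b(A)
\]
is fully faithful.  Here $D^b(X)$ and $D^b(A)$ are the bounded derived
categories of coherent sheaves and of finite-dimensional modules.  The
functor $\Phi$ sends the skyscraper sheaf at a point to the stable
module that the point classifies.  Our main result is the following.

\begin{theorem}\label{thm:1}
  A projective variety has a thin homological quiver presentation if
  and only if it is smooth.  In that case, the tautological line
  bundles can be taken to be powers of one very ample line bundle, and
  the quiver can be chosen so that its only simple oriented cycles are
  disjoint cycles of length two.
\end{theorem}

\noindent
The theorem applies equally to curves of any genus, to abelian
varieties and to varieties of general type.  For each of them it gives
a description of the whole derived category by finite-dimensional
linear algebra.

\begin{corollary}\label{cor:perp}
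  For every smooth projective variety $X$, there are a
  finite-dimensional algebra $A$ and an object $N\in D^b(A)$ such that
  \[
  D^b(X)\simeq\{V\in D^b(A):\RHom_A(N,V)=0\}.
  \]
\end{corollary}

The oriented cycles in Theorem~\ref{thm:1} usually cannot be removed.
Our second result identifies the only obstruction.

\begin{theorem}\label{thm:2}
  For a smooth projective variety $X$, the following are equivalent:
  \begin{enumerate}
  \item $X$ has a homological presentation by an acyclic quiver;
  \item $X$ has a homological presentation by an algebra of finite
    global dimension;
  \item the structure sheaf $\OO_\Delta$ of the diagonal has a finite
    resolution by direct sums of external products of vector bundles;
  \item the class $[\OO_\Delta]\in K_0(X\times X)$ is an integral
    combination of external products of vector bundles.
  \end{enumerate}
  The same equivalences hold with thin presentations in \textup{(a)}
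  and \textup{(b)}, and line bundles in \textup{(c)} and \textup{(d)}.
\end{theorem}

Our starting point is the theorem of Craw and Smith \cite{CS} that
projective toric varieties are fine moduli spaces for bound quivers of
sections; see \cite{CW} for Mori dream spaces.  They stress the gap
between this statement and the derived equivalences sought in
\cite{King2}.  The two ends of that gap are far apart.  Every
projective variety is a quiver moduli space \cite{Hille, Reineke}.  A
tilting bundle recovers a variety inside a quiver moduli space under
suitable hypotheses \cite{BP, Karmazyn} and gives an equivalence, but
few varieties have one.  For smooth toric varieties, fully faithful
functors to modules over a finite-dimensional algebra are constructed
in \cite{Cox}, using the resolution of the diagonal in \cite{HHL}.
Efimov \cite{Efimov} identified the $K$-class of the diagonal as an
analogue of Wall's finiteness obstruction for dg categories, and used
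it to embed categories into ones with a full exceptional collection.
Theorem~\ref{thm:2} is a moduli-theoretic counterpart of that idea,
although we do not use his results.  Theorem~\ref{thm:1} shows that
the obstruction disappears in infinite global dimension.  Our functors
are not equivalences, and we do not decide whether every smooth
projective toric variety has a tilting bundle.

For a general variety, the usual passage from sheaves to
finite-dimensional modules is to truncate graded modules
\cite{CK, AK}.  A long truncation computes any fixed $\Ext$ group, but
the required length depends on the cohomological degree; see
\cite{BKS}.  We remove all of the spurious groups at once.  The proof
has three steps.  First, Thomason's theorem \cite{Thomason} and an
Eilenberg swindle replace the familiar infinite resolution of the
diagonal \cite{Kawamata} by an eventually periodic one.  Second, this
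resolution determines a complex of bimodules along which two truncated
algebras can be glued, in the sense of \cite{Orlov2}, so that their
errors cancel.  Third, an eventually periodic complex is a
finite-dimensional representation of a quiver with one cycle of length
two, and this turns the glued dg algebra into an ordinary algebra.

After fixing notation in \S\ref{sec:background}, we construct the
resolutions in \S\ref{sec:diagonal}.  The algebra is defined in
\S\ref{sec:algebra}, where full faithfulness is proved.  In
\S\ref{sec:moduli}, we identify the moduli space and deduce the
results stated above.

\section{Background and Notation}\label{sec:background}

The field $\kk$ is algebraically closed, of any characteristic, and
varieties are integral.  A point is presented by the quiver with one
vertex, so we assume that $X$ is a projective variety of dimension
$n\geq1$.  The projections from $X\times X$ are $p_1$ and $p_2$.  A
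complex is \emph{eventually periodic} if, in all sufficiently negative
degrees, its terms and differentials repeat with period two.

\subsection{Representations of Quivers}

Paths are composed like functions and the ideal $R$ is admissible.
Thus $A=\kk Q/R$ is finite-dimensional, and representations of $(Q,R)$
are left $A$-modules.  Every basic finite-dimensional algebra has this
form.  Fix a dimension vector $\mathbf d$ with positive entries and a
weight $\theta\in\mathbb Z^{Q_0}$ with $\sum_i\theta_id_i=0$.  Write
$\theta(V):=\sum_i\theta_i\dim V_i$.  Following \cite{King1}, a module
$V$ with dimension vector $\mathbf d$ is \emph{semistable} if
$\theta(V')\geq0$ for every proper nonzero submodule $V'$, and
\emph{stable} if these inequalities are strict.

A family over a scheme $Z$ is a vector bundle on $Z$ with an
$A$-action.  In a quiver presentation of $X$, we require that every
semistable module be stable, and that every family of stable modules
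be isomorphic, up to tensoring with a line bundle, to $g^*\UU$ for a
unique morphism $g\colon Z\to X$.

\subsection{Lists of Bundles}\label{sub:lists}

Fix a very ample line bundle $L$ such that $H^t(X,L^a)=0$ for all
$t,a>0$, and such that $S:=\bigoplus_{a\geq0}H^0(X,L^a)$ is generated
in degree one with quadratic relations.  All sufficiently high powers
of an ample line bundle have these properties \cite{Mumford}.  Set
$M_L:=\Ker(S_1\otimes\OO_X\to L)$.

A \emph{list} is a sequence $(T_{-p},\dotsc,T_q)$ of nonzero vector
bundles with $T_0=\OO_X$ and $T_1=L$.  Put $T:=\bigoplus_iT_i$ and let
$e_i$ be the projection onto $T_i$.  The algebra of the list is
\[
B:=\bigoplus_i\kk e_i\oplus\bigoplus_{i<j}\Hom(T_i,T_j)
\subseteq\End(T).
\]
Its quiver is acyclic.  When $T_i=L^i$ for all $i$, we have
$B=\End(T)$, the algebra of the quiver of sections.  We cut the list
in two by means of $\eps_-:=\sum_{i\leq0}e_i$ and
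$\eps_+:=\sum_{i>0}e_i$, and write
\[
T_\pm:=\eps_\pm T,\qquad B_\pm:=\eps_\pm B\eps_\pm,\qquad
B_{+-}:=\eps_+B\eps_-=\Hom(T_-,T_+).
\]
Unless stated otherwise, a bimodule has a left $B_+$-action and a
right $B_-$-action.

\subsection{Derived Endomorphisms}\label{sub:dg}

Fix a finite ordered affine cover of $X$ and let $\Gamma(-)$ denote the
\v{C}ech complex.  The cup product makes $E:=\Gamma(T\otimes T^\vee)$
into a dg algebra in nonnegative degrees, and $B$ is a subalgebra of
$E$.  Any $n+1$ consecutive powers of $L$ generate the derived
category $D_{\mathrm{qc}}(X)$ of quasi-coherent sheaves
\cite[Theorem~4]{Orlov1}.  If they occur among the summands of $T$,
then derived Morita theory \cite{Keller, BVdB} shows that
\begin{equation}\label{eq:morita}
  \Gamma(T\otimes-)\colon D_{\mathrm{qc}}(X)\longrightarrow D(E)
\end{equation}
is an equivalence onto the derived category of left dg $E$-modules.

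We also use \cite[Theorem~2.1]{Thomason}.  It states that, if
$\mathcal A$ is a strictly full triangulated subcategory of an
essentially small triangulated category $\mathcal D$, and every object
of $\mathcal D$ is a summand of an object of $\mathcal A$, then
$\mathcal A$ consists of the objects whose class lies in the image of
$K_0(\mathcal A)\to K_0(\mathcal D)$.

\section{Resolutions of the Diagonal}\label{sec:diagonal}

In this section and the next, $X$ is smooth.  We resolve the diagonal
using only finitely many bundles.

Choose sections of $L\boxtimes L$ with no common zero.  The Koszul
complex on their $k$-th powers gives a finite left resolution
$K_k\to\OO_{X\times X}$.  Its terms are sums of line bundles
$(L\boxtimes L)^{-a}$ with $a\geq k$.  Let $\mathcal V$ be the class
of all powers of $L$, of all line bundles, or of all vector bundles on
$X$.  A \emph{$\mathcal V$-complex} is a complex whose terms are
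finite sums of external products of members of $\mathcal V$.

\begin{lemma}\label{lem:complexes}
  \leavevmode
  \begin{enumerate}
  \item Let $G$ and $G'$ be bounded complexes of vector bundles on
    $X\times X$.  For all $k\gg0$, morphisms $G\to G'$ in the derived
    category correspond bijectively to homotopy classes of chain maps
    $G\otimes K_k\to G'$.
  \item Let $M\in D^b(X\times X)$ have no cohomology in positive
    degrees.  If $[M]$ is an integral combination of external products
    of members of $\mathcal V$, then $M$ is isomorphic to a bounded
    $\mathcal V$-complex concentrated in degrees at most $2n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $k\gg0$, the terms of $(G\otimes K_k)^\vee\otimes G'$ have no
  higher cohomology.  This proves (a).

  By (a), the objects isomorphic to bounded $\mathcal V$-complexes
  form a triangulated subcategory.  Every object is a summand of one
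  of these: resolve it by sums of powers of $L\boxtimes L$, truncate
  far to the left, and use the vanishing of $\Ext^t$ between sheaves
  for $t>2n$.  By Thomason's theorem, $M$ is isomorphic to a bounded
  $\mathcal V$-complex $G$.

  Suppose that the top degree $t$ of $G$ exceeds $2n$.  The inclusion
  $G^t[-t]\to G$ vanishes in the derived category, because
  $H^t(X\times X,(G^t)^\vee\otimes M)=0$.  By (a), it extends to a
  chain map $\gamma$ from the acyclic complex
  $\cone(G^t[-t]\otimes K_k\to G^t[-t])$ to $G$.  Since $\gamma$ is the
  identity in degree $t$, we may cancel two copies of $G^t$ in
  $\cone(\gamma)$.  The result is a $\mathcal V$-complex isomorphic to
  $M$ in degrees at most $t-1$.  Repeating this proves (b).
\end{proof}

The bigraded $S\otimes S$-module $\bigoplus_{a,b\geq0}S_{a+b+1}$ is
generated in degree $(0,0)$.  Take its minimal free resolution and
replace each generator of degree $(a,b)$ by
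$L^{-a-1}\boxtimes L^{-b}$.  We obtain an augmented complex
\begin{equation}\label{eq:F}
  \dotsb\to F^{-1}\to F^0=S_1\otimes(L^{-1}\boxtimes\OO_X)
  \to\OO_\Delta\to0,
\end{equation}
in which each $F^t$ is a finite sum of bundles $L^{-j}\boxtimes L^i$
with $i\leq0<j$.  For $a,b\geq0$, twisting by $L^{a+1}\boxtimes L^b$
and taking global sections recovers the exact strand of degree
$(a,b)$.  Letting one or both of $a$ and $b$ tend to infinity, we see
that \eqref{eq:F} is exact and remains exact after applying any of the
functors
\begin{equation}\label{eq:push}
  p_{2*}(p_1^*L^j\otimes-)\quad(j>0),\qquad
  p_{1*}(-\otimes p_2^*L^{-i})\quad(i\leq0).
\end{equation}

Given a list and a complex $D$ of finite-dimensional projective
bimodules, set
\[
\widetilde D:=p_1^*T_+^\vee\otimes_{B_+}D\otimes_{B_-}p_2^*T_-.
\]
This operation is faithful, and it takes $B_+e_j\otimes e_iB_-$ to
$T_j^\vee\boxtimes T_i$.  A chain map $D\to B_{+-}$ is the same thing
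as a chain map $\widetilde D\to\OO_\Delta$.

\begin{proposition}\label{pro:resolution}
  There are a list, a complex $D$ of finite-dimensional projective
  bimodules in nonpositive degrees, and a chain map
  $\alpha\colon D\to B_{+-}$ such that:
  \begin{enumerate}
  \item the map $\widetilde D\to\OO_\Delta$ is a quasi-isomorphism;
  \item $\alpha$ is surjective and $\Ext^t(T_-,T_+)=0$ for $t>0$;
  \item the cones of $D\otimes_{B_-}T_-\to T_+$ and
    $T_+^\vee\otimes_{B_+}D\to T_-^\vee$ have cohomology only in
    degrees at most $-n-2$;
  \item the list contains $n+1$ consecutive powers of $L$, it begins
    with $L^{-m},L^{1-m},L^{2-m}$ for some $m$, and each bundle
    $V=T_i\otimes L^m$ with $i>-p$ has an exact sequence
    \begin{equation}\label{eq:present}
      H^0(X,V\otimes L^{-1})\otimes M_L\to H^0(X,V)\otimes\OO_X
      \to V\to0.
    \end{equation}
  \end{enumerate}
  We can always take $T_i=L^i$ and $D$ eventually periodic.  If
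  $[\OO_\Delta]$ is an integral combination of external products of
  members of $\mathcal V$, then we can instead take all $T_i$ in
  $\mathcal V$ and $D$ bounded.
\end{proposition}

\begin{proof}
  Put $\ell:=3n+1$ and let $F':=(F^{-\ell}\to\dotsb\to F^0)$.  Its
  cohomology sheaves are $\OO_\Delta$ and a sheaf $\RR$ in degree
  $-\ell$.  Since $\Ext^{\ell+1}(\OO_\Delta,\RR)=0$, we have
  $F'\cong\OO_\Delta\oplus\RR[\ell]$.  We must cancel the second
  summand.

  \emph{(1) The periodic case.}  The object $\RR\oplus\RR[1]$ has
  class zero.  By Lemma~\ref{lem:complexes}(b), it is represented by a
  bounded complex $G'$ of sums of bundles $L^{-j}\boxtimes L^i$ in
  degrees at most $2n$.  After tensoring with some $K_k$, we may
  assume that $i\leq0<j$ in every summand.  For a further large $k$,
  the complex $G:=G'\otimes K_k$ admits chain maps
  \[
  w\colon G[\ell]\to F',\qquad u\colon G\to G'[1],\qquad
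  v\colon G[1]\to G'
  \]
  that induce isomorphisms on cohomology sheaves in degrees $-\ell$,
  $-1$ and $-1$ respectively.  Consider the map
  \begin{equation}\label{eq:swindle}
    \bigoplus_{h\geq0}G[\ell+2h]\longrightarrow
    F'\oplus\bigoplus_{h\geq0}G'[\ell+2h+1]
  \end{equation}
  whose components are $w$, $u[\ell+2h]$ and $v[\ell+2h+1]$.  Each side
  has cohomology $\RR$ in every degree at most $-\ell$, and the map is
  an isomorphism there.  The only other cohomology is $\OO_\Delta$.
  Hence the cone of \eqref{eq:swindle} is a resolution of
  $\OO_\Delta$.  It is eventually periodic, it has finite rank in each
  degree, and it agrees with $F$ in degrees at least $-n-1$.  Only
  finitely many bundles $L^{-j}\boxtimes L^i$ occur in it.  Therefore
  it equals $\widetilde D$ for the list $T_i=L^i$ when $p$ and $q$ are
  large.

  This gives (a).  Part (b) follows from the choice of $L$ and the
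  form of $F^0$.  In degrees at least $-n-1$, the complexes in (c) are
  sums of those obtained from \eqref{eq:F} by the functors
  \eqref{eq:push}, so (c) holds.  For $V=L^a$ with $a>0$, the cokernel
  of the first map in \eqref{eq:present} is a quotient of
  $\operatorname{Sym}^a((S_1\otimes\OO_X)/M_L)=L^a$ that surjects onto
  $L^a$.  This proves (d).

  \emph{(2) The bounded case.}  By hypothesis,
  Lemma~\ref{lem:complexes}(b) applies to $\RR$.  Represent $\RR$ by a
  bounded $\mathcal V$-complex $G$ in degrees at most $2n$.  For every
  $k\gg0$, there is a chain map $(G\otimes K_k)[\ell]\to F'$ whose cone
  resolves $\OO_\Delta$ and agrees with $F$ in degrees at least
  $-n-1$.  The summands of the terms of $G\otimes K_k$ have the form
  $(U'\otimes L^a)^\vee\boxtimes(U\otimes L^{-a})$, where $a\geq k$ and
  $U,U'$ belong to a finite set independent of $k$.

  Start with a list $(L^{-r},\dotsc,L^r)$, where $r\geq n$ and every
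  power occurring in $F'$ is included.  Run through the summands of
  $G\otimes K_k$ in order of nonincreasing cohomological degree.  For
  each one, add $U'\otimes L^a$ at the right end of the list and
  $U\otimes L^{-a}$ at the left end.  Finally, add
  $L^{-m},L^{1-m},L^{2-m}$ at the left end, with $m\gg k$.  By the
  K\"unneth formula and the choice of order, every component of the
  differential of our cone comes from a map of projective bimodules.
  Thus the cone is $\widetilde D$ for a bounded complex $D$, and (a)
  holds.

  For $k\gg0$, the vanishing in (b) is Serre vanishing.  Surjectivity
  of $\alpha$ means that the multiplication maps
  \[
  H^0(T_j\otimes L^{-1})\otimes S_1\otimes H^0(T_i^\vee)\to
  H^0(T_j\otimes T_i^\vee)\qquad(i\leq0<j)
  \]
  are onto.  This also holds for $k\gg0$.  Indeed, the section module
  of a fixed bundle is finitely generated over $S$, and multiplication
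  of sections is onto for all sufficiently positive twists of two
  fixed bundles.

  For $j>0$ and $1\leq j'\leq r$, we have
  $e_jBe_{j'}=\Hom(T_{j'},T_j)$.  Hence $e_jD\otimes_{B_-}T_-$ agrees
  with $p_{2*}(p_1^*T_j\otimes F)$ in degrees at least $-n-1$.  The
  exactness required in (c) follows from \eqref{eq:push} when
  $j\leq r$, and from relative Serre vanishing when $j>r$ and $k\gg0$.
  The second map in (c) is treated in the same way, using
  \eqref{eq:push} also for the first three members of the list.

  It remains to check \eqref{eq:present} for $V=U\otimes L^m$, where
  $U$ is fixed and $m\gg0$.  The functor that sends a graded
  $S$-module $M$ to the cokernel of
  $M_{m-1}\otimes M_L\to M_m\otimes\OO_X$ is right exact.  By
  part~(1), it takes $S(-b)$ to $L^{m-b}$ when $m>b$.  Applying it to a
  finite presentation of $\bigoplus_{a\geq0}H^0(X,U\otimes L^a)$
  completes the proof.
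\end{proof}

\section{The Glued Algebra}\label{sec:algebra}

Fix data as in Proposition~\ref{pro:resolution}, in either the
periodic or the bounded case.  We first replace the bimodule $B_{+-}$
by a complex $C$, and then encode $C$ in a finite-dimensional algebra.

\subsection{The Gluing Complex}

We begin by restating Proposition~\ref{pro:resolution}(a) in terms of
the dg algebra $E$.

\begin{lemma}\label{lem:diagonal}
  The map $E\eps_+\otimes_{B_+}D\otimes_{B_-}\eps_-E\to E$ given by
  $x\otimes d\otimes y\mapsto x\alpha(d)y$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Write $U_I$ for the intersections of the open sets in our cover.
  The source is the double \v{C}ech complex of
  $(T\boxtimes T^\vee)\otimes\widetilde D$ on the affine sets
  $U_I\times U_J$.  It maps quasi-isomorphically to the double
  \v{C}ech complex of $(T\boxtimes T^\vee)\otimes\OO_\Delta$, which is
  $\bigoplus_{I,J}H^0(U_I\cap U_J,T\otimes T^\vee)$.  Our map is the
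  composite of this one with the Alexander--Whitney map to $E$.  The
  latter is a quasi-isomorphism, because it is induced by a map
  between two acyclic resolutions of $T\otimes T^\vee$.
\end{proof}

The complex $E_\pm:=\eps_\pm E\eps_\pm$ of $(B_\pm,B_\pm)$-bimodules
is bounded and has finite-dimensional cohomology.  By descending
induction on the degree, it has a finite-dimensional quasi-isomorphic
subcomplex $E'_\pm$.  This subcomplex contains $H^0(E_\pm)$, and hence
$B_\pm$.  Set
\[
Z_+:=E'_+\otimes_{B_+}D,\qquad Z_-:=D\otimes_{B_-}E'_-.
\]
Both complexes contain $D$.  Let $C'$ be their pushout, so that
\begin{equation}\label{eq:pushout}
  0\to D\to Z_+\oplus Z_-\to C'\to0
\end{equation}
is exact.  Multiplication and $\alpha$ define a chain map
$\mu\colon C'\to\eps_+E\eps_-$.  Let $C:=\tau_{\leq0}C'$ be the
canonical truncation.  Its terms are finite-dimensional, and it is
eventually periodic or bounded according as $D$ is.  The map $\mu$
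restricts to a chain map $C\to B_{+-}$.

\begin{lemma}\label{lem:connective}
  The inclusion $C\subseteq C'$ is a quasi-isomorphism, and $\mu$
  induces an isomorphism $H^0(C)\cong B_{+-}$.
\end{lemma}

\begin{proof}
  The complex $Z_-$ is quasi-isomorphic to
  $\Gamma((D\otimes_{B_-}T_-)\otimes T_-^\vee)$.  Since $\dim X=n$,
  Proposition~\ref{pro:resolution}(c) shows that
  $H^t(Z_-)\to\Ext^t(T_-,T_+)$ is bijective for $t\geq0$.  The same
  holds for $Z_+$.  By \eqref{eq:pushout} and
  Proposition~\ref{pro:resolution}(b), we have $H^t(C')=0$ for $t>0$.
  Moreover, $H^0(C')$ is the cokernel of
  $(\alpha,-\alpha)\colon H^0(D)\to B_{+-}\oplus B_{+-}$, which is
  $B_{+-}$ because $\alpha$ is onto.
\end{proof}

Choose projective resolutions $P_+\to E\eps_+$ of right $B_+$-modules
and $P_-\to\eps_-E$ of left $B_-$-modules, and denote both maps by a
bar.  For a complex $Z$ of bimodules, write
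$\langle Z\rangle:=P_+\otimes_{B_+}Z\otimes_{B_-}P_-$.  This functor
is exact and preserves quasi-isomorphisms.  Put
\[
Y_+:=P_+\otimes_{B_+}\eps_+E,\qquad Y_-:=E\eps_-\otimes_{B_-}P_-,
\]
and let $m_\pm\colon Y_\pm\to E$ be the multiplication maps.  Define
$\lambda_\pm\colon\langle C'\rangle\to Y_\pm$ by
\[
\lambda_+(x\otimes c\otimes y)=x\otimes\mu(c)\bar y,\qquad
\lambda_-(x\otimes c\otimes y)=\bar x\mu(c)\otimes y.
\]
The cones of $m_+$ and $m_-$ measure the failure of the two halves of
the list to give fully faithful functors.  The next result says that
$C$ cancels both.

\begin{proposition}\label{pro:square}
  The following commutative square is a homotopy pushout:
  \[
  \begin{CD}
    \langle C\rangle @>{\lambda_+}>> Y_+\\
    @V{\lambda_-}VV @VV{m_+}V\\
    Y_- @>{m_-}>> E.
  \end{CD}
  \]
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:connective}, we may replace $C$ by $C'$.  Since
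  $D$ is a bounded above complex of projective bimodules,
  Lemma~\ref{lem:diagonal} remains true when its outer factors are
  replaced by quasi-isomorphic complexes.  In particular,
  $\langle D\rangle\to E$ is a quasi-isomorphism.  Let $I_\pm$ be the
  kernel of $H^*\langle Z_\pm\rangle\to H^*E$.  Then
  $H^*\langle Z_\pm\rangle=H^*\langle D\rangle\oplus I_\pm$, and
  \eqref{eq:pushout} gives
  \[
  H^*\langle C'\rangle=H^*\langle D\rangle\oplus I_+\oplus I_-.
  \]

  Multiplying the map in Lemma~\ref{lem:diagonal} by $\eps_+$ on the
  left shows that $Z_+\otimes_{B_-}P_-\to\eps_+E$ is a
  quasi-isomorphism.  Hence so is
  $\lambda_+\colon\langle Z_+\rangle\to Y_+$.  It follows that
  $H^*(m_+)$ is onto and that $\lambda_+$ identifies $I_+$ with its
  kernel.  On the other hand, $\lambda_-$ restricted to
  $\langle Z_+\rangle$ factors as
  \[
  P_+\otimes_{B_+}E'_+\otimes_{B_+}D\otimes_{B_-}P_-
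  \longrightarrow E\eps_+\otimes_{B_+}D\otimes_{B_-}P_-
  \longrightarrow Y_-.
  \]
  The middle complex maps quasi-isomorphically to $E$, so $\lambda_-$
  kills $I_+$.  The same statements hold with the signs exchanged.
  Therefore
  \[
  0\to H^*\langle C'\rangle\xrightarrow{(\lambda_+,\lambda_-)}
  H^*Y_+\oplus H^*Y_-\xrightarrow{m_+-m_-}H^*E\to0
  \]
  is exact, which proves the proposition.
\end{proof}

\subsection{Folding a Periodic Complex}\label{sub:fold}

Write $C_j:=C^{-j}$, with differentials
$\partial_j\colon C_j\to C_{j-1}$.  Choose an even integer $s\geq2$
such that $C_{j+2}=C_j$ and $\partial_{j+3}=\partial_{j+1}$ for all
$j\geq s$.  In the bounded case, this means that $C_j=0$ for
$j\geq s$.

Consider the quiver with vertices $0,1,\dotsc,s+1,\infty$ and arrows
\begin{gather*}
  a_j\colon j\to j-1\quad(1\leq j\leq s+1),\qquad
  a_{s+2}\colon s\to s+1,\\
  c_j\colon j\to\infty\quad(j=1\text{ and }j=2,4,\dotsc,s).
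\end{gather*}
In the bounded case, omit $a_{s+2}$.  Impose the relation $c_1a_2=0$,
and set every composite of two $a$'s equal to zero.  Let $\Lambda$ be
the resulting finite-dimensional algebra, with vertex idempotents
$f_j$.  We need two $\Lambda$-modules.
\begin{itemize}
\item The module $\overline C:=\bigoplus_{j=0}^{s+1}C_j$ has $C_j$ at
  the vertex $j$ and zero at $\infty$, and $a_j$ acts as $\partial_j$.
  This action commutes with those of $B_+$ and $B_-$.
\item The arrows $c_j$ and the odd-numbered arrows $a_j$ form a
  spanning tree.  The module $W$ has $\kk$ at every vertex.  The
  arrows of the tree act as $1$ and the others act as $0$.
\end{itemize}

In the periodic case, extend the notation by $f_{j+2}:=f_j$ and
$a_{j+3}:=a_{j+1}$ for $j\geq s$.  Left multiplication defines a
complex of projective right $\Lambda$-modules
\[
\Pi:=\bigl(\dotsb\to f_3\Lambda\xrightarrow{a_3}f_2\Lambda
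\xrightarrow{a_2}f_1\Lambda\xrightarrow{(a_1,-c_1)}
f_0\Lambda\oplus f_\infty\Lambda\bigr).
\]
In the bounded case, it starts at $f_{s+1}\Lambda=\kk f_{s+1}$.  Apart
from that term, $f_j\Lambda$ has basis $f_j,a_{j+1}$ for finite $j$.
The module $f_\infty\Lambda$ has basis $f_\infty$, $c_1$, and the
paths $c_j$ and $c_ja_{j+1}$ for even $j$.  These bases show that
$\Pi$ resolves the dual module $W^*$, and that
\begin{equation}\label{eq:unfold}
  \Pi\otimes_\Lambda\overline C=C,\qquad
  \Pi\otimes_\Lambda W=
  (\dotsb\xrightarrow{0}\kk\xrightarrow{1}\kk\xrightarrow{0}\kk
  \hookrightarrow\kk^2)\simeq\kk.
\end{equation}
The last quasi-isomorphism is induced by the pairing of $W^*$ with
$W$.

We can now define the algebra:
\[
A:=\begin{pmatrix}\Lambda\otimes B_+&\overline C\\0&B_-\end{pmatrix}.
\]
We again write $\eps_\pm$ for its two diagonal idempotents.  The
algebra $A$ is basic and finite-dimensional.  Its vertices are the
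integers $-p\leq i\leq0$ and the pairs $(j,i)$, where $j$ is a vertex
of $\Lambda$ and $1\leq i\leq q$.  In the bounded case, its quiver is
acyclic.  In the periodic case, the only simple oriented cycles are
$(s,i)\rightleftarrows(s+1,i)$.

By Lemma~\ref{lem:connective} and \eqref{eq:unfold}, we have
$W^*\otimes_\Lambda\overline C=B_{+-}$.  The adjoint map
$\overline C\to W\otimes B_{+-}$ equals $\mu$ at the vertex $0$ and
vanishes elsewhere.  For a $B$-module $V$, this map makes
\[
\iota V:=(W\otimes\eps_+V)\oplus\eps_-V
\]
into an $A$-module.  Since $\End_\Lambda(W)=\kk$ and
$W^*\otimes_\Lambda\overline C=B_{+-}$, the exact functor $\iota$
identifies $B$-modules with those $A$-modules whose $\eps_+$-part is a
sum of copies of $W$ over $\Lambda$.  The same holds for families,
where the $\eps_+$-part must be the tensor product of $W$ with a
vector bundle.  Set $\UU:=\iota T$.

\begin{theorem}\label{thm:ff}
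  The functor
  $\Gamma(\UU\otimes-)\colon D_{\mathrm{qc}}(X)\to D(A)$ is fully
  faithful.  It restricts to a fully faithful functor
  $\Phi\colon D^b(X)\to D^b(A)$.
\end{theorem}

\begin{proof}
  The functor is the composite of the equivalence \eqref{eq:morita}
  with $\iota\colon D(E)\to D(A)$.  The latter is $J\otimes_E-$, where
  $J:=\iota E$.  As a right $E$-module, $J$ is a finite sum of
  summands of $E$, and its dual is
  $J^\vee=(E\eps_+\otimes W^*)\oplus E\eps_-$.  Thus $\iota$ has left
  adjoint $J^\vee\Lotimes_A-$.  Both functors preserve direct sums, so
  it suffices to show that the counit $J^\vee\Lotimes_AJ\to E$ is a
  quasi-isomorphism.

  Let $\widehat P_-\to J$ be a projective resolution of left
  $A$-modules.  Since $\eps_-A=B_-$, we may take
  $P_-=\eps_-\widehat P_-$.  The complex
  \[
  \widehat P_+:=P_+\otimes_{B_+}(\Pi\otimes_\Lambda\eps_+A)
  \]
  is a bounded above complex of projective right $A$-modules.  The
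  quasi-isomorphism
  $\widehat P_+\eps_+=P_+\otimes\Pi\to E\eps_+\otimes W^*$ extends to
  an $A$-linear map $\widehat P_+\to J^\vee$.  By \eqref{eq:unfold},
  its $\eps_-$-part is the map $P_+\otimes_{B_+}C\to E\eps_-$ given by
  $x\otimes c\mapsto\bar x\mu(c)$.

  The $\eps_-$-part of a right $A$-module is a submodule.  We
  therefore have a square of complexes of right $A$-modules
  \[
  \begin{CD}
    P_+\otimes_{B_+}C @>>> \widehat P_+\\
    @VVV @VVV\\
    E\eps_- @>>> J^\vee.
  \end{CD}
  \]
  Its rows are injective and the induced map on their cokernels is a
  quasi-isomorphism, so it is a homotopy pushout.  Tensor it over $A$
  with $\widehat P_-$.  The left column becomes
  $\lambda_-\colon\langle C\rangle\to Y_-$, and the lower right corner
  becomes $J^\vee\Lotimes_AJ$.  For the upper right corner,
  \eqref{eq:unfold} gives quasi-isomorphisms
  \[
  \widehat P_+\otimes_A\widehat P_-\longrightarrow
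  \widehat P_+\otimes_AJ=
  P_+\otimes_{B_+}\bigl((\Pi\otimes_\Lambda W)\otimes\eps_+E\bigr)
  \longrightarrow Y_+.
  \]
  Their composite with the top row is $\lambda_+$.  We have obtained a
  map from this homotopy pushout to the one in
  Proposition~\ref{pro:square}.  It is a quasi-isomorphism at three
  corners and is the counit at the fourth.  Hence the counit is a
  quasi-isomorphism.

  Finally, $X$ is projective, and $D^b(A)$ is the full subcategory of
  $D(A)$ consisting of complexes with finite-dimensional total
  cohomology.  This gives the second assertion.
\end{proof}

\section{Stable Representations}\label{sec:moduli}

It remains to show that $\UU$ is a universal family.  We keep the
notation of \S\ref{sec:algebra} and begin with the algebra $B$, for
which the argument is the standard one for quivers of sections;
compare \cite{CS, Reineke}.  Take the dimension vector $(\rank T_i)_i$
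and the weight given by $\vartheta_i:=1$ for $i>-p$ and
$\vartheta_{-p}:=-\sum_{i>-p}\rank T_i$.  Since $\rank T_{-p}=1$, a
module is semistable if and only if it is generated at the vertex
$-p$, and it is then stable.

\begin{lemma}\label{lem:Bmoduli}
  The variety $X$ is the fine moduli space of $\vartheta$-stable
  $B$-modules, with universal family $T$.
\end{lemma}

\begin{proof}
  Twisting the list by $L^m$ does not change $B$, so in this proof we
  assume that it begins with $\OO_X,L,L^2$.  By \eqref{eq:present},
  the bundle $T$ is a family of stable modules.

  Let $V$ be any such family over $Z$, normalized so that
  $V_{-p}=\OO_Z$.  The surjection $S_1\otimes\OO_Z\to V_{1-p}$ defines
  a morphism $g\colon Z\to\mathbb P(S_1)$.  Locally on $Z$, choose
  $\sigma\in S_1$ such that $\sigma\cdot1$ generates $V_{1-p}$, and
  write $x\cdot1=\xi(x)\,\sigma\cdot1$ for $x\in S_1$.  Commutativity
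  of $S$ gives
  \[
  (xy)\cdot1=\xi(y)\,(x\sigma)\cdot1=\xi(x)\xi(y)\,\sigma^2\cdot1
  \qquad(x,y\in S_1).
  \]
  Hence $\sigma^2\cdot1$ generates the line bundle $V_{2-p}$, and
  every quadric containing $X$ pulls back to zero.  Thus $g$ factors
  through $X$ as a morphism of schemes.

  The kernel of $S_1\otimes\OO_Z\to V_{1-p}$ is $g^*M_L$.  By
  \eqref{eq:present}, the surjection $H^0(X,T_i)\otimes\OO_Z\to V_i$
  therefore factors through $g^*T_i$.  The induced map $g^*T_i\to V_i$
  is an isomorphism because the ranks agree.  So $V$ and $g^*T$ are
  the same quotient of $Be_{-p}\otimes\OO_Z$.  The morphism $g$ is
  unique because $L$ is very ample.
\end{proof}

For a $\Lambda$-module $U$, let $\omega(U)$ be the sum of
$\dim U_{j'}-\dim U_j$ over all arrows $j\to j'$ in the spanning tree
of \S\ref{sub:fold}.  Thus $\omega_0=1$, $\omega_1=-2$ and
$\omega_\infty=s/2+1$, while $\omega_j=0$ and $\omega_{j+1}=-1$ for
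$j=2,4,\dotsc,s$.

\begin{lemma}\label{lem:W}
  Every family of $\omega$-semistable $\Lambda$-modules with constant
  dimension vector $(d,\dotsc,d)$ is the tensor product of $W$ with a
  vector bundle.  For a vector space $V$, every submodule $U$ of
  $W\otimes V$ satisfies $\omega(U)\geq0$, with equality if and only
  if $U=W\otimes V'$ for a subspace $V'\subseteq V$.
\end{lemma}

\begin{proof}
  Let $U$ be a semistable module with constant dimension vector.  For
  odd $j\geq3$, the kernel of $a_j$ is a submodule of weight
  $-\dim\Ker a_j$.  Replacing $U_0$ by the image of $a_1$ gives a
  submodule of weight $-\dim\operatorname{Coker}a_1$.  Hence the
  odd-numbered arrows $a_j$ are bijective, and the relations force the
  even-numbered ones to vanish.  For even $j$, the kernel of $c_j$ and
  its preimage under $a_{j+1}$ now form a submodule of weight
  $-\dim\Ker c_j$.  Likewise, the kernel of $c_1$ and its image under
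  $a_1$ form a submodule of weight $-\dim\Ker c_1$.  So every arrow in
  the tree is bijective.  In a family, these arrows are therefore
  isomorphisms of bundles, and the other arrows vanish by the
  relations.  This proves the first statement.

  A submodule of $W\otimes V$ is a collection of subspaces of $V$ that
  increase along the arrows of the tree.  The second statement follows
  from the definition of $\omega$.
\end{proof}

Regard $\omega$ as a weight for $A$ by assigning $\omega_j$ to each
vertex $(j,i)$ and zero to the others.  Regard $\vartheta$ as a weight
for $A$ by assigning $\vartheta_i$ to the vertex $i$ when $i\leq0$, to
$(0,i)$ when $i>0$, and zero to the others.  Fix an integer
$\nu>|\vartheta_{-p}|$ and put $\theta:=\nu\omega+\vartheta$.

\begin{proposition}\label{pro:moduli}
  Every $\theta$-semistable $A$-module with the dimension vector of
  $\UU$ is stable.  The variety $X$ is the fine moduli space of these
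  modules, with universal family $\UU$.
\end{proposition}

\begin{proof}
  On submodules of a module with this dimension vector, we have
  $|\vartheta|<\nu$.  If $V$ is $\theta$-semistable, it follows that
  $\omega\geq0$ on all submodules of $V$.  For $i>0$ and a
  $\Lambda$-submodule $U\subseteq e_iV$, the sum
  $U\oplus\bigoplus_{i'>i}e_{i'}V$ is an $A$-submodule of
  $\omega$-weight $\omega(U)$.  Hence each $e_iV$ is
  $\omega$-semistable.  By Lemma~\ref{lem:W}, every family of
  $\theta$-semistable $A$-modules comes, through $\iota$, from a
  family of $B$-modules.

  Now let $V$ be a $B$-module.  By Lemma~\ref{lem:W}, a submodule of
  $\iota V$ either has $\omega>0$, and hence $\theta>0$, or equals
  $\iota V'$ for a submodule $V'\subseteq V$.  In the second case, its
  $\theta$-weight is $\vartheta(V')$.  Thus $\iota V$ is
  $\theta$-stable or $\theta$-semistable exactly when $V$ has the same
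  property for $\vartheta$.  The two moduli functors coincide, and
  Lemma~\ref{lem:Bmoduli} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  If $X$ is smooth, use the periodic case of
  Proposition~\ref{pro:resolution}.  The component of $\UU$ at each
  vertex is then a power of $L$.  Theorem~\ref{thm:ff} and
  Proposition~\ref{pro:moduli} give a thin homological presentation,
  whose cycles were described in \S\ref{sub:fold}.

  Conversely, let $\UU$ come from a thin homological presentation of a
  projective variety $X$.  The functor $\Phi$ factors through
  $D^b(\End\UU)$.  Nonzero maps between line bundles on $X$ have
  nonzero composites, and endomorphisms of line bundles are scalars.
  Hence $\End\UU$ is Morita equivalent to an algebra with acyclic
  quiver, so it has finite global dimension.  For a closed point $x$,
  the object $\Phi(\OO_x)$ is a module over $\End\UU$.  Faithfulness of
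  $\Phi$ now gives $\Ext^t_X(\OO_x,\OO_x)=0$ for $t\gg0$.  Therefore
  the local ring at $x$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perp}]
  Take $A$ and $\UU$ from the periodic case, and set
  $\widehat E:=\Gamma(\UU\otimes\UU^\vee)$.  By \S\ref{sub:dg} and
  Theorem~\ref{thm:ff}, restriction of scalars
  $D(\widehat E)\to D(A)$ is fully faithful, with the same image as
  $D_{\mathrm{qc}}(X)$.  Let $N:=\cone(A\to\widehat E)\in D^b(A)$.
  The vanishing of $\RHom_A(N,V)$ says that
  $\RHom_A(\widehat E,V)\to V$ is an isomorphism.  If this holds, then
  $V$ is the restriction of an $\widehat E$-module; the converse
  follows from full faithfulness.

  It remains to see that $M\in D_{\mathrm{qc}}(X)$ lies in $D^b(X)$
  when $\Gamma(\UU\otimes M)$ has finite-dimensional cohomology.  The
  sheaf $\OO_\Delta$ is a summand of the complex $F'$ from the proof of
  Proposition~\ref{pro:resolution}.  Hence $M$ is a summand of an
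  object built from finitely many shifts of the complexes
  $T_j^\vee\otimes\Gamma(T_i\otimes M)$, and these lie in $D^b(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  Clearly (a) implies (b), and (c) implies (d).  If (d) holds, then
  the bounded case of Proposition~\ref{pro:resolution}, together with
  Theorem~\ref{thm:ff} and Proposition~\ref{pro:moduli}, gives (a).
  The presentation is thin when $\mathcal V$ is the class of line
  bundles.

  Assume (b).  Since $\kk$ is algebraically closed, $A$ has a finite
  resolution by finite-dimensional projective $(A,A)$-bimodules.  It
  represents $p_1^*\UU^\vee\Lotimes_Ap_2^*\UU$ by a bounded complex, in
  nonpositive degrees, of sums of the bundles
  $\UU_j^\vee\boxtimes\UU_i$.  Evaluation maps this complex to
  $\OO_\Delta$.  The derived restriction of this map to
  $X\times\{x\}$ is the counit
  $\UU^\vee\Lotimes_A\Phi(\OO_x)\to\OO_x$, which is an isomorphism
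  because $\Phi$ is fully faithful.  As this holds for every closed
  point $x$, the complex resolves $\OO_\Delta$.  This proves (c), with
  line bundles when the presentation is thin.
\end{proof}

\begin{example}
  Let $X$ be a projective toric variety.  If $X$ is smooth, then
  $K_0(X\times X)$ is generated by external products of line bundles,
  so $X$ has a thin homological presentation by an acyclic quiver.  If
  $X$ is singular, then it has the thin presentations constructed in
  \cite{CS}, but no thin presentation is homological.
\end{example}

\begin{example}
  If a smooth projective variety $X$ has a paving by affine spaces,
  then $K_0(X\times X)$ is generated by external products.  Hence $X$
  has a homological presentation by an acyclic quiver.  This covers
  every smooth projective variety that has a torus action with
  finitely many fixed points.
\end{example}

\begin{example}
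  Let $X$ be a smooth projective curve of positive genus, or a nonzero
  abelian variety.  Condition~(d) of Theorem~\ref{thm:2} would make
  $K_0(X)$ finitely generated, which it is not.  Thus $X$ has a thin
  homological presentation, but the algebra in every homological
  presentation of $X$ has infinite global dimension.  Nevertheless,
  the stable modules $V_x:=\Phi(\OO_x)$ satisfy
  $\Ext^*_A(V_x,V_x)\cong\bigwedge^*T_xX$, and
  $\Ext^*_A(V_x,V_y)=0$ for $x\neq y$.
\end{example}

\end{document}
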